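\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ques}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newenvironment{thmn}[1]{\par\medskip\noindent\textbf{Theorem #1.}\itshape}{\par\medskip}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\Conj}{Conj}
\DeclareMathOperator{\Tconj}{Tconj}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Dcos}{Dcos}
\DeclareMathOperator{\Chev}{Chev}
\DeclareMathOperator{\Fit}{Fit}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bD}{\mathbf{D}}
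\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\mf}[1]{\mathfrak{#1}}

\begin{document}
\title{\textbf{Effective Twisted Conjugacy \\ Separability of Polycyclic Groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We make the conjugacy separability theorem of Remeslennikov and Formanek effective. In any virtually polycyclic group, conjugacy classes, twisted conjugacy classes and double cosets described by words of length $n$ are separated in finite quotients of order doubly exponential in $n$. Under the generalized Riemann hypothesis the order is singly exponential, and this is the exact conjugacy separability growth of every virtually polycyclic group that is not virtually abelian-by-nilpotent. Arithmetic input is unavoidable: the exponential bound for all polycyclic groups is equivalent to a polynomial form of Chevalley's congruence subgroup theorem for units. With no hypothesis, we show that subgroup separability growth is exactly exponential for every virtually polycyclic group that is not virtually nilpotent.
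\end{abstract}

\section{Introduction}

Let $G$ be a finitely generated group and let $\varphi \in \Aut(G)$. The \emph{$\varphi$-twisted conjugacy class} of $x \in G$ is the set $[x]_\varphi = \{z x \varphi(z)^{-1} \mid z \in G\}$, which is an ordinary conjugacy class when $\varphi$ is the identity. A subset $Y \subseteq G$ is \emph{separable} if every element outside $Y$ stays outside the image of $Y$ in some finite quotient of $G$.

Virtually polycyclic groups are the classical setting for separability. Their subgroups are separable by Mal'cev \cite{Malcev}, their conjugacy classes by Remeslennikov \cite{Remeslennikov} and Formanek \cite{Formanek}, their double cosets by Lennox and Wilson \cite{LW}, and their twisted conjugacy classes by Fel'shtyn and Troitsky \cite{FT}. These theorems do not estimate the finite quotients involved. Following Lawton, Louder and McReynolds \cite{LLM}, let $\Conj_G(n)$ be the order of the quotients needed to separate non-conjugate elements of length at most $n$. The function $\Tconj_G(n)$ of Der\'e and Pengitore \cite{DP} also allows twisting by any automorphism of norm at most $n$. The corresponding functions for subgroups and double cosets are written $\Sub_G(n)$ and $\Dcos_G(n)$.

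Within this class, the known bounds for conjugacy concern virtually nilpotent groups. Pengitore \cite{Pengitore} gave polynomial bounds for $\Conj_G$ when $G$ is nilpotent. Der\'e and Pengitore extended them to $\Tconj_G$ and to virtually nilpotent groups \cite{DP}, and treated $\Sub_G$ for nilpotent groups \cite{DPsub}. Der\'e and Vandeputte studied virtually abelian groups \cite{DV1} and found uniform upper bounds for nilpotent groups \cite{DV2}. For general polycyclic groups there are good bounds for residual finiteness \cite{DM}. The absence of an effective proof of their conjugacy separability is pointed out in the introduction of \cite{DP}, and to our knowledge none has appeared since. See \cite{DFP} for a survey of the area.

We write $f \preceq g$ if $f(n) \le C g(Cn)$ for some $C$ and all $n$, and $f \approx g$ if $f \preceq g \preceq f$. All exponential functions are equivalent in this sense. By GRH we mean the Riemann hypothesis for Dedekind zeta functions. Our main result is the following.

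\begin{thmn}{\ref{main}}
Let $G$ be a virtually polycyclic group. Then $\Conj_G(n)$, $\Tconj_G(n)$ and $\Dcos_G(n)$ are all $\preceq 2^{2^n}$. If GRH holds, then they are all $\preceq 2^n$.
\end{thmn}

The classical proofs pass to a stabilizer at each step of an induction on Hirsch length. The generators of these stabilizers can be exponentially long, so a direct estimate risks losing an exponential at every step. We do not use such an induction. We attach to the whole problem a single obstruction in a finitely generated abelian group, and show that an approximate conjugator with vanishing obstruction can be corrected to a true one. The obstruction has an additive part, which congruences detect at polynomial cost, and a part lying in the unit group of a number field.

The exponential bound is attained by most polycyclic groups. Here $\Fit(G)$ is the Fitting subgroup.

\begin{thmn}{\ref{lower}}
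Let $G$ be a virtually polycyclic group such that $G/Z(\Fit(G))$ is not virtually nilpotent. Then $2^n \preceq \Conj_G(n)$. If GRH holds, then $\Conj_G(n) \approx \Tconj_G(n) \approx 2^n$.
\end{thmn}

The assumption holds whenever $G$ is not virtually abelian-by-nilpotent.

We are unable to remove GRH from these statements, but we can say exactly what removing it would require. Chevalley \cite{Chevalley} proved that for every number field $F$ and every $m$ there is a modulus $q$ such that all units congruent to $1$ modulo $q$ are $m$-th powers. Let $\Chev_F(x)$ be the size of the moduli needed for $m \le x$.

\begin{thmn}{\ref{equivalence}}
The following are equivalent.
\begin{enumerate}
\item $\Conj_G(n) \preceq 2^n$ for every metabelian polycyclic group $G$.
\item $\Tconj_G(n) \preceq 2^n$ and $\Dcos_G(n) \preceq 2^n$ for every virtually polycyclic group $G$.
\item $\Chev_F$ is bounded by a polynomial for every number field $F$.
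\end{enumerate}
\end{thmn}

GRH is used only to obtain the third statement. For subgroups, Chevalley's theorem can be bypassed, and the answer is unconditional.

\begin{thmn}{\ref{subgroups}}
If $G$ is virtually polycyclic and not virtually nilpotent, then $\Sub_G(n) \approx 2^n$.
\end{thmn}

We end with two families of examples. The first proves Theorem \ref{equivalence}. The second consists of triangular matrix groups over rings of integers, for which we obtain $\Conj_G(n) \approx 2^n$ without GRH.

\section{Background}

We write $\|x\|$ for word length with respect to a fixed finite generating subset $S$, and $[x,y] = xyx^{-1}y^{-1}$. The subgroup generated by the $m$-th powers in $G$ is $G^m$, and $\zeta_i(N)$ is the $i$-th term of the upper central series of $N$.

\subsection{Separability functions}

For $Y \subseteq G$ and $y \notin Y$, let $\D_G(Y,y)$ be the least order of a finite quotient of $G$ in which the image of $y$ is not in the image of $Y$. Put $\|\varphi\| = \max_{s \in S}\|\varphi(s)\|$ for $\varphi \in \Aut(G)$. For a subgroup $H$, write $\|H\| \le n$ if $H$ is generated by elements of length at most $n$. We define
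\begin{align*}
\Conj_G(n) &= \max \D_G([x]_{\mathrm{id}},y), & \Tconj_G(n) &= \max \D_G([x]_\varphi,y),\\
\Sub_G(n) &= \max \D_G(H,y), & \Dcos_G(n) &= \max \D_G(HxK,y).
\end{align*}
The maxima run over all $x,y,\varphi,H,K$ of norm at most $n$ such that $y$ lies outside the indicated set. Up to $\approx$, these functions do not depend on $S$. Clearly $\Conj_G \le \Tconj_G$ and $\Sub_G \le \Dcos_G$.

\subsection{Polycyclic groups}

The following facts can be found in \cite{Segal}. A virtually polycyclic group $G$ embeds in some $\GL_d(\Z)$, and $G/\Fit(G)$ is virtually abelian. A virtually polycyclic subgroup of $\GL_d(\Z)$ has a normal subgroup of finite index which is triangularizable over a number field. If $N$ is finitely generated, torsion free and nilpotent, then $\log N$ lies between two full lattices of the rational Lie algebra of $N$. For linear algebraic groups we refer to \cite{Borel}.

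\subsection{Small numbers and congruences}

Let $F$ be a number field with ring of integers $\cO$. For $x,y \in F$ and $q \in \N$, the notation $x \equiv y \bmod q$ means $x - y \in q\cO$, even when $x$ and $y$ are not integral. It applies entrywise to vectors and matrices.

Our estimates depend on a parameter $X \ge 2$. The letter $C$ denotes a constant depending only on $F$ and on the ambient group. It may increase from line to line, a bounded number of times.

\begin{defn}
An element of $F$ is \emph{small} if it equals $a/b$ with $a \in \cO$ and $b \in \N$, where $b$ and all complex conjugates of $a$ have absolute value at most $X^C$. A vector or matrix is small if its entries are. A subspace is small if it has a small basis. A polynomial map is small if it has bounded degree and small coefficients.
\end{defn}

All dimensions below are bounded. A bounded number of field operations preserves smallness; for division, use the norm. By Cramer's rule, kernels of small matrices are small, and a solvable linear system with small coefficients has a small solution.

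\begin{lemma}\label{small}
\begin{enumerate}
\item If $x \ne y$ are small, then $x \not\equiv y \bmod q$ for some small $q$.
\item Let $f$ be a small polynomial map and $x$ a small point. There is a small $b \in \N$ such that, for all $q$ and $y$, if $y \equiv x \bmod bq$, then $f(y) \equiv f(x) \bmod q$. If $f$ is linear, one $b$ works for all points $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first part, take $q$ larger than the absolute values of all conjugates of $x-y$. Then the norm of $(x-y)/q$ is not an integer. For the second, take a common denominator of the coefficients of $h \mapsto f(x+h) - f(x)$.
\end{proof}

The next lemma is a variant of the determinant estimates in \cite{DP}.

\begin{lemma}\label{lattice}
Let $L \le \Z^r$ be generated by small vectors, and let $\xi \in \Z^r$ be small. There is a small $b \in \N$ such that $(L - \xi) \cap bm\Z^r \subseteq mL$ for all $m \in \N$.
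\end{lemma}
\begin{proof}
Choose a basis of $\Q L$ among the generators. If $\xi \notin \Q L$, there is a small integral linear form $f$ with $f(L) = 0$ and $f(\xi) \ne 0$. The intersection is then empty for $b = |f(\xi)|+1$. If $\xi \in \Q L$, let $b$ be the absolute value of a nonzero maximal minor of the basis, or $b=1$ if $L = 0$. Cramer's rule gives $b(\Q L \cap \Z^r) \subseteq L$, so $\Q L \cap bm\Z^r \subseteq mL$.
\end{proof}

\section{Congruence Subgroups of Unit Groups}

Let $E = \cO^\times$ and $E(q) = \{u \in E \mid u \equiv 1 \bmod q\}$. Put $E_0 = E(3)$ and $\kappa = [E:E_0]$. If $\zeta \neq 1$ is a root of unity, all conjugates of $(\zeta-1)/3$ have absolute value less than $1$, so $\zeta \notin E_0$. Thus $E_0$ is free abelian, and the number of roots of unity in $F$ divides $\kappa$. We fix a basis of $E_0$. By Dirichlet's unit theorem, a small element of $E_0$ has coordinates $O(\log X)$ in this basis.

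\begin{defn}
We let $\Chev_F(x)$ be the least number such that for every positive integer $m \le x$ there is a positive integer $q \le \Chev_F(x)$ with $E(q) \subseteq E^m$.
\end{defn}

We use the effective Chebotarev theorem in the following form. Let $L/F$ be a Galois extension of number fields with $L \ne \Q$, and let $d_L$ be the absolute value of the discriminant of $L$. Every element of $\Gal(L/F)$ is a Frobenius element over some unramified prime of $F$ of norm at most $2d_L^{c}$, where $c$ is an absolute constant \cite[Thm 1.1]{LMO}. Under GRH, the norm can be taken to be at most $c(\log d_L)^3$ \cite[Cor 1.2]{LO}. We insert these bounds into Chevalley's Kummer theory argument.

\begin{prop}\label{chevalley}
For $x \ge 2$ we have $\Chev_F(x) \le \exp(x^C)$. If GRH holds, then $\Chev_F(x) \le x^C$.
\end{prop}
\begin{proof}
Given $m \le x$, put $M = (\kappa^2 m)^{[F:\Q]+1}$. Let $L_0 = F(\mu_M)$, and let $L$ be obtained from $L_0$ by adjoining $M$-th roots of a fixed finite generating subset of $E$. Then $L/F$ is Galois of degree at most $M^C$. It is built by adjoining a bounded number of roots of polynomials $T^M - u$ with $u \in E$, and the relative different of each step divides $M$. Hence $\log d_L \le M^C$. Every prime dividing $M$ has ramification index greater than $[F:\Q]$ in $\Q(\mu_M)$, so the primes of $F$ that are unramified in $L$ do not divide $M$.

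The group $\Gal(L/L_0)$ embeds in $\mathrm{Hom}(E,\mu_M)$, so it has a bounded number of generators $\sigma_j$. Realize $\sigma_j$ as the Frobenius element of a prime $\mf P_j$ over a prime $\mf p_j$ of $F$, with norm bounded as above. Put $q = 3\prod_j \mathrm{N}\mf p_j$. This number has the required size, and we claim that $E(q) \subseteq E^m$.

Let $u \in E(q)$ and let $\beta \in L$ satisfy $\beta^M = u$. Since $\sigma_j$ fixes $\mu_M$, we have $\mathrm{N}\mf p_j \equiv 1 \bmod M$, and
$$\sigma_j(\beta)/\beta \equiv u^{(\mathrm{N}\mf p_j - 1)/M} \equiv 1 \bmod \mf P_j.$$
The $M$-th roots of unity are distinct modulo $\mf P_j$, so $\sigma_j(\beta) = \beta$. Therefore $\beta \in L_0$.

Suppose $\tau \in \Gal(L_0/F)$ acts on $\mu_M$ as the $a_\tau$-th power, and put $c_\tau = \tau(\beta)/\beta \in \mu_M$. Since this Galois group is abelian, $c_\sigma^{a_\tau - 1} = c_\tau^{a_\sigma - 1}$ for all $\sigma,\tau$. It follows that $\beta^{a_\tau-1}/c_\tau \in F$, so $u^{a_\tau-1}$ is an $M$-th power in $F$. The greatest common divisor of $M$ and all the $a_\tau - 1$ is $|\mu_M \cap F|$, which divides $\kappa$. Hence $u^\kappa = y^M$ for some $y \in E$, and $u = \zeta y^{M/\kappa}$ for a root of unity $\zeta$. Both $u$ and $y^{M/\kappa}$ lie in $E_0$. Thus $\zeta = 1$ and $u \in E^m$.
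\end{proof}

\section{Unipotent Orbits}\label{sec:unipotent}

In this section and the next, we fix a virtually polycyclic group $\Gamma \le \GL_d(\Z)$. Choose a normal subgroup $\Gamma_0$ of finite index which is trivial modulo $3$ and triangularizable over a number field $F$. Let $\delta_1,\dots,\delta_d$ be the diagonal characters of a fixed triangularization. If $\gamma \in \Gamma_0$ is trivial modulo $q$, then $(\delta_i(\gamma)-1)/q$ is an eigenvalue of an integral matrix, so $\delta_i(\gamma) \in E(q)$. In particular, each $\delta_i$ takes values in $E_0$. The group $[\Gamma_0,\Gamma_0]$ is unipotent, and after a fixed change of basis of $\Z^d$ we assume that it is upper unitriangular.

The data that vary with $X$ are a subgroup $P \le \Gamma_0$, generated by a symmetric set $\Sigma$ of small matrices, and two small vectors $v,w \in \Z^d$. There is no restriction on $|\Sigma|$. Let $\bP$ be the Zariski closure of $P$. Its derived group $\bD$ is the Zariski closure of $[P,P]$, and we denote the rational Lie algebra of $\bD$ by $\mf d$.

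We begin with a quantitative form of the Chevalley--Rosenlicht parametrization of unipotent orbits; see \cite[\S 3.1]{CG}. Let $V_i \le F^d$ be the span of the first $i$ basis vectors $e_1,\dots,e_i$. Given a Lie algebra $\mf u$ of strictly upper triangular matrices and $z \in F^d$, let $r_i(z)$ be the dimension of the $F$-span of $\mf u z$ in $F^d/V_i$. Put
$$I(z) = \{ i \mid r_{i-1}(z) > r_i(z)\}.$$
We write $z_I$ for the tuple of coordinates of $z$ indexed by $I$.

\begin{lemma}\label{param}
Let $k$ be $\Q$ or $F$. Let $\mf u$ be a small Lie algebra over $k$ of strictly upper triangular matrices with entries in $k$, and put $U = \exp(F\mf u)$. Let $z \in k^d$ be small and $I = I(z)$. There is a small polynomial map $\Psi\colon F^I \to U$ with coefficients in $k$ such that $\Psi(0) = 1$ and
$$(\Psi(a)z - z)_I = a \quad (a \in F^I), \qquad \Psi((y-z)_I)\,z = y \quad (y \in Uz).$$
\end{lemma}
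\begin{proof}
Put $\mf u_i = \{x \in \mf u \mid xz \in V_i\}$. Then $U_i = \exp(F\mf u_i)$ is the stabilizer in $U$ of $z + V_i \in F^d/V_i$, and $\mf u_i \ne \mf u_{i-1}$ exactly when $i \in I$. For $i \in I$, choose a small $x_i \in \mf u_i$ with $(x_iz)_i = 1$. The map $u \mapsto (uz-z)_i$ is a homomorphism $U_i \to F$ with kernel $U_{i-1}$, and it sends $\exp(ax_i)$ to $a$. Thus every element of $U$ lies in $g(a)U_0$ for some $a \in F^I$, where
$$g(a) = \prod_{i \in I}\exp(a_ix_i)$$
and the indices decrease from left to right. In particular, $Uz = \{g(a)z \mid a \in F^I\}$.

For $i \in I$, the product of the factors with index at most $i$ sends $z$ to $z + a_ie_i$ modulo $V_{i-1}$. Hence $(g(a)z - z)_i$ is the sum of $a_i$ and a small polynomial in the $a_j$ with $j > i$. The map $a \mapsto (g(a)z-z)_I$ therefore has a small polynomial inverse $h$, found by back substitution, and $h(0) = 0$. Take $\Psi = g \circ h$.
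\end{proof}

\begin{lemma}\label{derived}
There are small $\eta_1,\dots,\eta_l \in [P,P]$ whose logarithms form a basis of $\mf d$.
\end{lemma}
\begin{proof}
Let $Y_0$ be the set of commutators of elements of $\Sigma$. Let $Y_{j+1} \supseteq Y_j$ consist of all $sys^{-1}$ and $y^{a}z^{b}$, where $s \in \Sigma$, $y,z \in Y_j$ and $0 \le a,b \le d$. Let $W_j \subseteq \mf d$ be the rational span of $\log Y_j$. The function $\log(y^az^b)$ is a polynomial in $a,b$ of degree less than $d$, in which the coefficient of $ab$ is $\frac12[\log y,\log z]$. By interpolation, $[W_j,W_j] \subseteq W_{j+1}$.

For some $j \le d^2$ we have $W_j = W_{j+1}$. Then $W_j$ is a Lie algebra normalized by $P$. The group $\exp W_j$ contains $Y_0$ and hence $[P,P]$, so $W_j = \mf d$. The elements of $Y_j$ are words of bounded length in $\Sigma$, so they are small.
\end{proof}

The next proposition will turn approximate solutions into exact ones.

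\begin{prop}\label{correction}
There is a small $q_0 \in \N$ such that every $y \in \Z^d \cap \bD(F)w$ with $y \equiv w \bmod q_0$ lies in $Pw$.
\end{prop}
\begin{proof}
The logarithm of the free nilpotent group of rank $l$ and class $d$ contains a lattice of its rational Lie algebra. Since $l \le d^2$, there is thus a constant $c \in \N$ such that
$$\exp\Big(\sum_i a_i\, c\log \eta_i\Big) \in \langle \eta_1,\dots,\eta_l\rangle \le P \qquad\text{for all } a_i \in \Z.$$
Apply Lemma \ref{param} to $\mf d$ and $w$, with $k = \Q$. The coordinates of $\log\Psi(a)$ in the basis $(c\log\eta_i)$ are small rational polynomials in $a$ without constant term. Let $q_0$ be a common denominator of their coefficients. Then $\Psi((y-w)_I)$ lies in $P$ and sends $w$ to $y$.
\end{proof}

\section{The Abelian Obstruction}\label{sec:obstruction}

We keep the notation of Section \ref{sec:unipotent}. Call $\gamma \in P$ a \emph{$q$-solution} if $\gamma v \equiv w \bmod q$. By Proposition \ref{correction}, we have $w \in Pv$ as soon as there is a $q_0$-solution with $\gamma v \in \bD(F)w$. We will deduce the last condition from an equation in an abelian group. First we need suitable coordinates.

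\begin{lemma}\label{torus}
There is a small basis of $F^d$ in which $P$ is upper triangular with diagonal characters $\delta_1,\dots,\delta_d$, and in which $\bP = \bT \ltimes \bU$ with $\bT$ diagonal and $\bU$ unitriangular. The Lie algebra $\mf u$ of $\bU$ over $F$ is small.
\end{lemma}
\begin{proof}
Start from the fixed triangularizing basis, and let $\bU$ be the group of unitriangular elements of $\bP$. It is connected, since the characteristic is zero. Every character of the diagonalizable group $\bP/\bU$ maps $P$ into the torsion free group $E_0$. Hence no nontrivial character has finite order, and $\bP$ is connected.

For each pair $i<j$ such that $\delta_i \ne \delta_j$ on $P$, choose an element of $\Sigma$ on which they differ. This gives $s_1,\dots,s_l$ with $l < d^2$. Consider the products $s_1^{a_1}\cdots s_l^{a_l}$ with exponents in $\{1,\dots,d^2\}$. As $E_0$ is torsion free, each such pair of characters agrees for a proportion at most $d^{-2}$ of the exponent tuples. So there is a small $g \in P$ such that $\delta_i(g) = \delta_j(g)$ only if $\delta_i = \delta_j$ on $P$.

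Replace $e_i$ by a small vector of $e_i + V_{i-1}$ that lies in $\ker (g - \delta_i(g))^d$. The group $\bP$ stays upper triangular with the same diagonal entries, and the semisimple part $g_s$ of $g$ becomes diagonal. By \cite[Thm 10.6]{Borel}, $g_s$ lies in a maximal torus $\bT$ of $\bP$, and $\bP = \bT\ltimes\bU$. An element of $\bT$ preserves each eigenspace of $g_s$. There it is semisimple and, by the choice of $g$, has only one eigenvalue. Thus $\bT$ is diagonal.

Finally, $\bP/\bD$ is the direct product of $\bT$ and the vector group $\bU/\bD$, and $P$ has dense image in it. Hence $\mf u$ is spanned by $\mf d$ and the matrices $\log(t_s^{-1}s)$, where $s \in \Sigma$ and $t_s$ is the diagonal part of $s$. By Lemma \ref{derived}, it is small.
\end{proof}

The following proposition is the main step of the paper. Its proof uses the cross-sections to unipotent orbits that go back to Pukanszky; see \cite[\S 3.1]{CG}.

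\begin{prop}\label{obstruction}
At least one of the following holds.
\begin{enumerate}
\item[(A)] For some small $q$, there is no $q$-solution.
\item[(B)] There are $J \subseteq \{1,\dots,d\}$, $k \le d^2$, a homomorphism
$$\psi = \big((\delta_i)_{i \in J},\pi\big)\colon P \longrightarrow A = \Big(\prod_{i \in J}E_0\Big)\times \cO^k$$
with small values on $\Sigma$, a small $\xi \in A$ and a small $b \in \N$ with these properties.
\begin{enumerate}
\item[(B1)] For every $q \in \N$, every $bq$-solution $\gamma$ satisfies $\psi(\gamma) \equiv \xi \bmod q$, entrywise in $\cO$.
\item[(B2)] If $\gamma \in P$ and $\psi(\gamma) = \xi$, then $\gamma v \in \bD(F)w$.
\end{enumerate}
If $\bU = \bD$, one can take $k = 0$.
\end{enumerate}
\end{prop}
\begin{proof}
We compute in the basis of Lemma \ref{torus}, while the term $q$-solution still refers to the original basis. The vectors $v,w$ remain small, and the entries of all elements of $P$ have a common small denominator.

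For quantities $x,y$ that may depend on $\gamma$, write $x \doteq y$ if there is a small $b$ such that $x \equiv y \bmod q$ for all $q$ and all $bq$-solutions $\gamma$. By Lemma \ref{small}, we have $\gamma v \doteq w$ and $\gamma^{-1}w \doteq v$. The relation $\doteq$ is preserved by small linear maps and by multiplication by units. It is also preserved by small polynomial maps when one side is a small constant. If $x \doteq y$ for two distinct small constants, then (A) holds by Lemma \ref{small}. We meet a bounded number of such relations between constants, and we may assume that each of them is an equality.

\textbf{Step 1: $I(v) = I(w)$.} Define the ranks $r_i$ using $\mf u$. They are constant on orbits of $\bP(F)$, since this group normalizes $\mf u$ and preserves each $V_i$. Suppose $r_i(w) > r_i(v)$. A suitable minor of size $r_i(w)$ is then a small polynomial $f$ with $f(w) \ne 0$ and $f(\gamma v) = 0$ for all $\gamma \in P$. This contradicts $f(\gamma v) \doteq f(w)$. The opposite inequality is excluded by using $\gamma^{-1}w \doteq v$. Put $I = I(v) = I(w)$.

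\textbf{Step 2: normal forms.} By Lemma \ref{param}, there are small $\alpha,\beta \in \bU(F)$ such that $\bar v = \alpha v$ and $\bar w = \beta w$ satisfy $\bar v_I = \bar w_I = 0$. For $\gamma \in P$, write
$$\beta\gamma\alpha^{-1} = tu, \qquad t = \mathrm{diag}(\delta_1(\gamma),\dots,\delta_d(\gamma)), \quad u \in \bU(F).$$
Then $tu\bar v = \beta\gamma v \doteq \bar w$. The matrix $t$ is diagonal with unit entries, so $(u\bar v)_I \doteq 0$. Let $\Psi$ be the map of Lemma \ref{param} for $\bar v$, noting that $I(\bar v) = I$, and put $u' = \Psi((u\bar v)_I)$. Then
\begin{equation}\label{eq:uprime}
u' \doteq 1 \qquad\text{and}\qquad u'\bar v = u\bar v.
\end{equation}
Consequently $u\bar v \doteq \bar v$, and therefore $t\bar v \doteq \bar w$.

\textbf{Step 3: the multiplicative part.} For every $i$ we now have $\delta_i(\gamma)\bar v_i \doteq \bar w_i$ and $\delta_i(\gamma)^{-1}\bar w_i \doteq \bar v_i$. Hence $\bar v_i = 0$ if and only if $\bar w_i = 0$. Let $J$ be the common support of $\bar v$ and $\bar w$, and put $\rho_i = \bar w_i/\bar v_i$ for $i \in J$. These numbers are small, and
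$$\delta_i(\gamma) \doteq \rho_i, \qquad \delta_i(\gamma)^{-1} \doteq \rho_i^{-1}.$$
Unless (A) holds, some $\gamma$ satisfies these congruences modulo $3$. Then $\rho_i$ and $\rho_i^{-1}$ are integral and congruent to $1$ modulo $3$, so $\rho_i \in E_0$.

\textbf{Step 4: the additive part.} Let $\mf s = \{x \in \mf u \mid x\bar v = 0\}$. Choose a small linear map $\lambda\colon M_d(F) \to F^k$ with kernel $F\mf d + \mf s$. For $t_1 \in \bT(F)$ and $u_1 \in \bU(F)$, put $\pi(t_1u_1) = \lambda(\log u_1)$. Since $\bP/\bD$ is abelian, $\pi$ is a homomorphism on $\bP(F)$. The unitriangular parts of all elements of $P$ have a common small denominator. So after multiplying $\lambda$ by a small integer, we may assume that $\pi(P)$, $\pi(\alpha)$ and $\pi(\beta)$ lie in $\cO^k$.

By \eqref{eq:uprime} we have $u \in u'\exp\mf s$, and hence
$$\pi(\gamma) - \pi(\alpha) + \pi(\beta) = \pi(u) = \pi(u') \doteq 0.$$
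Thus (B1) holds for $\xi = \big((\rho_i)_{i \in J},\pi(\alpha) - \pi(\beta)\big)$.

Now suppose that $\psi(\gamma) = \xi$. Then $t\bar v = \bar w$ and $\pi(u) = 0$. The second equation means that $u \in \bD(F)\exp\mf s$. As $\bD$ is normal in $\bP$,
$$\gamma v = \beta^{-1}tu\bar v \in \bD(F)\beta^{-1}t\bar v = \bD(F)w.$$
This proves (B2). If $\bU = \bD$, then $\pi$ vanishes identically and can be omitted.
\end{proof}

The group $A$ is free abelian of bounded rank. We write it additively.

\begin{cor}\label{criterion}
Suppose that $w \notin Pv$ and that (B) holds, and let $q_0$ be as in Proposition \ref{correction}. There is a small $m \in \N$ such that no $q_0$-solution $\gamma$ satisfies $\psi(\gamma) - \xi \in mA$.
\end{cor}
\begin{proof}
In fixed bases of $E_0$ and $\cO$, the elements of $\psi(\Sigma)$ and $\xi$ have small coordinates. Let $b_1$ be given by Lemma \ref{lattice} for $L = \psi(P)$. Put $m_0 = |\GL_d(\Z/q_0\Z)|$ and $m = b_1m_0$.

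Suppose $\gamma$ is a $q_0$-solution with $\psi(\gamma) - \xi \in mA$. Then $\psi(\gamma) - \xi = m_0\psi(\eta)$ for some $\eta \in P$. The element $\gamma' = \eta^{-m_0}\gamma$ is still a $q_0$-solution, and $\psi(\gamma') = \xi$. By (B2) and Proposition \ref{correction}, $\gamma'v \in Pw$. This contradicts $w \notin Pv$.
\end{proof}

\section{Effective Twisted Conjugacy Separability}

Orbits of virtually polycyclic subgroups of $\GL_d(\Z)$ are closed in the congruence topology on $\Z^d$. This is the core of the theorem of Remeslennikov and Formanek; see \cite[Ch.~4]{Segal}. We can now prove an effective version which is uniform in the acting subgroup.

\begin{thm}\label{orbit}
Let $\Gamma \le \GL_d(\Z)$ be virtually polycyclic. There are a number field $F$ and a constant $C$ with the following property. Let $X \ge 2$, let $P \le \Gamma$ be generated by matrices with entries in $[-X,X]$, and let $v,w \in \Z^d$ have entries in $[-X,X]$. If $w \notin Pv$, then $w \notin Pv + q\Z^d$ for some positive integer
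$$q \le \big(X\Chev_F(X^C)\big)^C.$$
\end{thm}
\begin{proof}
First assume that $P \le \Gamma_0$. In case (A) of Proposition \ref{obstruction} we are done, so assume (B), and take $m$ from Corollary \ref{criterion}. Choose $q_1 \le \Chev_F(\kappa m)$ with $E(q_1) \subseteq E^{\kappa m} \subseteq E_0^m$, and put $q = b\,m\,q_0\,q_1$. By (B1), a $q$-solution $\gamma$ satisfies $\psi(\gamma) \equiv \xi \bmod mq_1$. The unit entries of $\psi(\gamma)$ and $\xi$ then have ratios in $E_0^m$, and the other entries differ by elements of $m\cO$. Thus $\psi(\gamma) - \xi \in mA$, which Corollary \ref{criterion} forbids. So there is no $q$-solution.

In general, $P_0 = P \cap \Gamma_0$ has bounded index in $P$. It therefore has coset representatives $\gamma_j$ and Schreier generators which are words of bounded length in the generators of $P$, and so are small. We have $Pv = \bigcup_j P_0\gamma_jv$. Apply the first case to each $P_0\gamma_jv$ and multiply the moduli.
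\end{proof}

\begin{thm}\label{main}
Let $G$ be a virtually polycyclic group. Then $\Conj_G(n)$, $\Tconj_G(n)$ and $\Dcos_G(n)$ are all $\preceq 2^{2^n}$. If GRH holds, then they are all $\preceq 2^n$.
\end{thm}
\begin{proof}
Embed $G$ in $\GL_e(\Z)$. Let $G \times G$ act on $M_e(\Z)$ by $(h,k)\cdot z = hzk^{-1}$, and let $\Gamma$ be its image in $\GL_{e^2}(\Z)$. The class $[x]_\varphi$ is the orbit of $x$ under the subgroup generated by the pairs $(s,\varphi(s))$ with $s \in S$. The double coset $HxK$ is the orbit of $x$ under $H \times K$.

If $x,y,\varphi,H,K$ have norm at most $n$, all the matrices involved have entries of size at most $C^n$. When $y$ is outside the orbit, Theorem \ref{orbit} gives a modulus $q$ such that the image of $G$ in $\GL_e(\Z/q\Z)$ separates $y$ from the orbit. This image has order at most $q^{e^2}$. Hence
\begin{equation}\label{eq:main}
\max\{\Tconj_G(n),\Dcos_G(n)\} \le C^n\Chev_F(C^n)^C.
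\end{equation}
Proposition \ref{chevalley} finishes the proof.
\end{proof}

The proof applies equally to endomorphisms $\varphi$. If $G$ is virtually nilpotent, we can choose a virtually unitriangular embedding. Then $F = \Q$ and the entries grow polynomially in $n$, so we recover the polynomial bound of \cite{DP}.

For subgroups, the multiplicative part of the obstruction is visible in an abelian quotient of $\Gamma_0$. This removes the need for Chevalley's theorem.

\begin{prop}\label{subupper}
If $G$ is virtually polycyclic, then $\Sub_G(n) \preceq 2^n$.
\end{prop}
\begin{proof}
Embed $G$ in $\GL_e(\Z)$ and identify it with the group $\Gamma$ of its left multiplications on $M_e(\Z)$. Let $g \notin H$, where $g$ and $H$ have norm at most $n$, and take $X = C^n$.

First assume that $g \in \Gamma_0$ and $H \le \Gamma_0$. Apply Proposition \ref{obstruction} with $P = H$, $v = 1$ and $w = g$. In case (A) we are done. In case (B), take $m$ from Corollary \ref{criterion}, and let $\rho_i$, for $i \in J$, be the unit entries of $\xi$. By Lemma \ref{small}, there is a small multiple $q$ of $mq_0$ such that $\delta_i(g) \equiv \rho_i \bmod q$ only if $\delta_i(g) = \rho_i$. Reduction and the characters $\delta_i$ define a homomorphism
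$$\Gamma_0 \longrightarrow \GL_e(\Z/bq\Z) \times \prod_{i \in J}E_0/E_0^m$$
to a group of small order. Suppose that $\gamma \in H$ has the same image as $g$. Then $\gamma$ is a $bq$-solution, and $\delta_i(g) \equiv \delta_i(\gamma) \equiv \rho_i \bmod q$. Hence $\delta_i(g) = \rho_i$, and so $\delta_i(\gamma) \in \rho_iE_0^m$. Together with (B1), this gives $\psi(\gamma) - \xi \in mA$, contrary to Corollary \ref{criterion}.

In general, write $H = \bigcup_j h_jH_0$ with $H_0 = H \cap \Gamma_0$, where the $h_j$ and the generators of $H_0$ are small as before. For each $j$ with $h_j^{-1}g \in \Gamma_0$, the first case gives a normal subgroup of small index in $\Gamma_0$ which separates $h_j^{-1}g$ from $H_0$. Intersect $\Gamma_0$ with all $G$-conjugates of these subgroups. There are boundedly many of them, so the result has small index. It is normal in $G$ and separates $g$ from $H$.
\end{proof}

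\section{Lower Bounds}

Let $G$ be virtually polycyclic. Fix a torsion free characteristic subgroup $N$ of finite index in $\Fit(G)$, and a norm $|\cdot|$ on the real Lie algebra $\mf n$ of $N$. We need short elements whose large powers are also short. It is known that $G$ need not contain an exponentially distorted cyclic subgroup (see \cite{DM}), so we let the element depend on the scale. The distortion estimate in the next proof is that of Guivarc'h and Osin \cite{Guivarch,Osin}.

\begin{lemma}\label{short}
Let $Z$ be either the trivial subgroup or $Z(N)$, and suppose that $G/Z$ is not virtually nilpotent. For all large $Y$, there is $b \in N \setminus Z$ with $|\log b| \le Y^C$ and $\|b^j\| \le C\log Y$ for $1 \le j \le 2Y$.
\end{lemma}
\begin{proof}
Let $\mf z$ be the Lie algebra of $Z$. The group $G$ preserves a lattice in $\mf n/\mf z$. Suppose that all eigenvalues of this action are roots of unity. Then the subgroup acting trivially modulo $3$ acts unipotently. Since $G/N$ is virtually abelian, Kolchin's theorem makes $G/Z$ virtually nilpotent, a contradiction. By Kronecker's theorem, some $t \in G$ therefore has an eigenvalue of absolute value greater than $1$ on $\mf n/\mf z$.

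Write $\mf n = \mf n^+ \oplus \mf n^0 \oplus \mf n^-$, according to whether the eigenvalues of $t$ have absolute value greater than, equal to or less than $1$. Fix $r \in \mf n^+ \setminus \mf z$. Since $\mf n^0$ normalizes $\mf n^\pm$, the subalgebra $\mf r$ generated by $\mf n^+$ and $\mf n^-$ is an ideal.

Give $\exp(\mf n) \rtimes_t \Z$ the word metric of a compact generating neighborhood of the identity. If $x \in \mf n^\pm$ and $|x| \le Y^C$, then $\exp x$ is conjugated into a fixed compact set by a power of $t$ with exponent $O(\log Y)$. So it has length $O(\log Y)$. The same length bound holds for $x \in \mf r$ with $|x| \le Y^C$. Indeed, each layer of the lower central series of $\mf r$ is spanned by iterated brackets of basis vectors $x_1,\dots,x_l$ of $\mf n^\pm$. Modulo the next layer, $a$ times such a bracket is represented by the iterated commutator of $\exp(ax_1),\exp x_2,\dots,\exp x_l$. Clearing the layers in turn writes $\exp x$ as a bounded product of these commutators with $|a| \le Y^C$.

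The set $\log N$ contains a lattice. By Dirichlet's approximation theorem, there are $b \in N$ and an integer $1 \le i \le Y^C$ such that $\log b = ir + \epsilon$ with $|\epsilon| \le 1/Y$. For large $Y$ we have $\log b \notin \mf z$. If $j \le 2Y$, then $b^j = \exp(x)\exp(j\epsilon)$ with $x \in \mf r$, $|x| \le Y^C$ and $|j\epsilon| \le 2$. So $b^j$ has length $O(\log Y)$. By the \v{S}varc--Milnor lemma, the same is true in the cocompact lattice $N \rtimes_t \Z$, and hence in $G$.
\end{proof}

The pairs of elements used below are modeled on the pairs $x^p$, $x^pz$ in the Heisenberg group from \cite{Pengitore,DP}.

\begin{thm}\label{lower}
Let $G$ be a virtually polycyclic group such that $G/Z(\Fit(G))$ is not virtually nilpotent. Then $2^n \preceq \Conj_G(n)$. If GRH holds, then $\Conj_G(n) \approx \Tconj_G(n) \approx 2^n$.
\end{thm}
\begin{proof}
The group $\Fit(G)$ acts on the free abelian group $Z(N)$ unipotently and through a finite quotient, hence trivially. So $Z(N) \le Z(\Fit(G))$, and Lemma \ref{short} applies with $Z = Z(N)$.

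Take $b$ from that lemma, say $b \in \zeta_k(N) \setminus \zeta_{k-1}(N)$ with $k \ge 2$. Put $b_k = b$. Choose $s_k,\dots,s_2$ successively from a fixed finite generating subset of $N$ so that
$$b_{j-1} = [s_j,b_j] \in \zeta_{j-1}(N) \setminus \zeta_{j-2}(N).$$
Then $z = b_1$ is a nontrivial central element of $N$, and $\|z\| \le C\log Y$.

Fix an embedding of $N$ in a group of integral unitriangular matrices. For every large prime $p$, the subgroup $N^p$ is trivial modulo $p$. The entries of $z$ have size at most $Y^C$, so $z \equiv 1 \bmod p$ for only boundedly many primes $p \ge Y$. For large $Y$, we can thus choose a prime $p \in [Y,2Y]$ with $z \notin N^p$.

Put $x_k = b^p$ and $x_{j-1} = [s_j,x_j]$. Commutation with $s_j$ induces a homomorphism between consecutive upper central factors, so $x_j \in b_j^p\zeta_{j-1}(N)$. Hence $x = x_2$ satisfies
$$x \in N^p, \qquad \|x\| \le C\log Y, \qquad s_2^ixs_2^{-i} = z^{ip}x \quad (i \in \Z).$$
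The subgroup $N^p$ is normal in $G$ and contains $x$ but not $zx$. So $x$ and $zx$ are not conjugate in $G$. They are conjugate in every finite quotient of order prime to $p$, since there $z$ is a power of $z^p$. Thus $\Conj_G(\lceil C\log Y\rceil) \ge Y$ for all large $Y$. The last statement follows from Theorem \ref{main}.
\end{proof}

\begin{thm}\label{subgroups}
If $G$ is virtually polycyclic and not virtually nilpotent, then $\Sub_G(n) \approx 2^n$.
\end{thm}
\begin{proof}
The upper bound is Proposition \ref{subupper}. Take $b$ from Lemma \ref{short} with $Z$ trivial, and take a prime $p \in [Y,2Y]$. Both $b$ and $b^p$ have length $O(\log Y)$, and $b \notin \langle b^p\rangle$. A finite quotient separating $b$ from $\langle b^p\rangle$ has order divisible by $p$.
\end{proof}

Under GRH, it follows that $\Dcos_G(n) \approx 2^n$ for the same groups.

\section{Some Examples}

\subsection{Metabelian groups that detect Chevalley's theorem}

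Let $F$ be a number field, and fix an isomorphism $\ell\colon E_0 \to \Z^r$. Let $\tau$ be the golden ratio and $R = \Z[\tau]$. The abelian group $\Z \times \Z^r \times E_0$ acts on $W = R \oplus R \oplus R^r \oplus \cO$ by
$$(k,y,e)\cdot(a,c,z,o) = \big(\tau^ka,\ \tau^kc,\ \tau^k(z + ay + c\,\ell(e)),\ eo\big).$$
The semidirect product $G_F$ is metabelian and polycyclic.

\begin{prop}\label{converse}
For every prime power $m \ge 2$, there is a positive integer $q \le 3\Conj_{G_F}(\lceil C\log m\rceil)^r$ with $E(q) \subseteq E_0^m$.
\end{prop}
\begin{proof}
Consider a nontrivial class in $E_0/E_0^m$, and represent it by $u$ with $\ell(u) \in [0,m)^r$. Put
$$g = (m,1,0,1), \qquad h = (m,1,\ell(u),1).$$
Multiplication by $\tau$ has no eigenvalue of absolute value $1$. So $g$ and $h$ have length at most $C\log m$, by the distortion estimate in the proof of Lemma \ref{short}. If $(k,y,e)\cdot g = h$, then $k = 0$, $e = 1$ and $\ell(u) = my$, which is impossible. Hence $g$ and $h$ are not conjugate. They remain so in a quotient of some order $q_u \le \Conj_{G_F}(\lceil C\log m\rceil)$.

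We claim that $u \notin E(3q_u)E_0^m$. If $u = ee_1^m$ with $e \in E(3q_u)$ and $e_1 \in E_0$, then
$$(0,\ell(e_1),e)\cdot g = (m,1,\ell(u),e) \in h + q_uW.$$
This is a contradiction, since $q_uW$ dies in a quotient of order $q_u$.

Let $m$ be a power of the prime $p$. For a multiple $q$ of $3$, let $\Omega_q$ be the group of elements of order dividing $p$ in the image of $E(q)$ in $E_0/E_0^m$. It is an $\mathbb{F}_p$-space of dimension at most $r$. If $u$ represents a nontrivial element of $\Omega_q$, the claim shows that $\Omega_{qq_u}$ is a proper subspace of $\Omega_q$. Starting from $q = 3$, after at most $r$ steps we reach a $q$ with $\Omega_q$ trivial. Then $E(q) \subseteq E_0^m$.
\end{proof}

\begin{thm}\label{equivalence}
The following are equivalent.
\begin{enumerate}
\item $\Conj_G(n) \preceq 2^n$ for every metabelian polycyclic group $G$.
\item $\Tconj_G(n) \preceq 2^n$ and $\Dcos_G(n) \preceq 2^n$ for every virtually polycyclic group $G$.
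\item $\Chev_F$ is bounded by a polynomial for every number field $F$.
\end{enumerate}
\end{thm}
\begin{proof}
The third statement implies the second by \eqref{eq:main}, and the second implies the first. Assume the first. For each prime power $m$, Proposition \ref{converse} gives a modulus $q \le m^C$ with $E(q) \subseteq E_0^m$. For general $m \ge 2$, multiply the moduli of the prime power factors of $m$.
\end{proof}

\subsection{Triangular groups over rings of integers}

\begin{prop}\label{triangular}
Let $K$ be a number field with infinitely many units, and let $G$ be the group of invertible upper triangular $e \times e$ matrices over $\cO_K$, where $e \ge 3$. Then $\Conj_G(n) \approx 2^n$.
\end{prop}
\begin{proof}
The Fitting subgroup consists of the scalar multiples of unitriangular matrices. As $e \ge 3$, the group $G/Z(\Fit(G))$ contains a copy of $\cO_K \rtimes \cO_K^\times$. Theorem \ref{lower} gives the lower bound.

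For the upper bound, let $\Gamma$ be the image of $G$ acting on $M_e(\cO_K)$ by conjugation. We can take for $\Gamma_0$ the image of the congruence subgroup $G_0$ of level $3$, and for $F$ the normal closure of $K$. The diagonal characters are the Galois conjugates of the ratios $t_i/t_j$ of diagonal entries. As in the proofs of Theorems \ref{orbit} and \ref{main}, it suffices to take $P = \Gamma_0$ and small vectors with $w \notin Pv$, and to find a small $q$ with no $q$-solution. We may assume that $X$ is large and that (B) holds.

The derived subgroup of $G_0$ has finite index in its unitriangular subgroup, and the diagonal subgroup acts semisimply. Hence $\bU = \bD$, and we may take $k=0$. In particular, there are only finitely many possibilities for $\psi$.

Suppose that $\xi \notin \psi(P)$. The coordinates of $\xi$ are $O(\log X)$, and a nonzero integer of that size has a non-divisor of size $O(\log\log X)$. So $\xi \notin \psi(P) + mA$ for some $m = O(\log\log X)$. The unconditional part of Proposition \ref{chevalley} gives a small $q$ with $E(q) \subseteq E_0^m$. By (B1), there is no $bq$-solution.

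Suppose instead that $\xi = \psi(\gamma_0)$, and that $\gamma$ is a $bq_0$-solution. Let $t_1,\dots,t_e$ be the diagonal entries of a lift of $\gamma\gamma_0^{-1}$ to $G_0$. Join $i$ and $j$ by an edge when a Galois conjugate of the corresponding ratio is a component of $\psi$. By (B1), $t_i/t_j \equiv 1 \bmod q_0$ along every edge. Choose a base vertex in each connected component, and divide each $t_i$ by the entry at its base vertex. This gives a diagonal matrix $\eta \in G_0$ with $\eta \equiv 1 \bmod q_0$ and $\psi(\eta) = \psi(\gamma) - \xi$. Then $\eta^{-1}\gamma$ is a $q_0$-solution with $\psi(\eta^{-1}\gamma) = \xi$, contrary to Corollary \ref{criterion}.
\end{proof}

\section{Future Questions}

By Theorem \ref{equivalence}, an unconditional exponential bound for all polycyclic groups is a problem in number theory. We do not know the answer even for real quadratic fields, where it takes the following form.

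\begin{ques}
Let $\lambda$ be the fundamental unit of a real quadratic field. Can one prove without GRH that every $m$ divides the order of $\lambda$ modulo some $q \le m^C$?
\end{ques}

Theorem \ref{lower} does not cover lattices in $\mathrm{Sol}$. In $\Z[\tau] \rtimes \langle\tau\rangle$, the conjugacy classes lying over $\tau^k$ correspond to the orbits of $\tau$ on $\Z[\tau]/(\tau^k-1)$. The growth thus appears to depend on the size of the prime power factors of $\tau^k - 1$.

\begin{ques}
What is $\Conj_G(n)$ when $G/Z(\Fit(G))$ is virtually nilpotent but $G$ is not? Is it always superpolynomial?
\end{ques}

Grunewald and Segal proved that non-conjugate subgroups of a virtually polycyclic group remain non-conjugate in some finite quotient; see \cite[Ch.~4]{Segal}.

\begin{ques}
Under GRH, does a quotient of exponential order suffice for subgroups of norm at most $n$?
\end{ques}

\begin{thebibliography}{99}

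\bibitem{Borel} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem{Chevalley} C. Chevalley, Deux th\'eor\`emes d'arithm\'etique, \emph{J. Math. Soc. Japan} 3 (1951), 36--44.

\bibitem{CG} L. Corwin and F. P. Greenleaf, \emph{Representations of nilpotent Lie groups and their applications, Part I}, Cambridge University Press, 1990.

\bibitem{DFP} J. Der\'e, M. Ferov and M. Pengitore, Survey on effective separability, arXiv:2201.13327.

\bibitem{DM} J. Der\'e and J. Matthys, Residual finiteness growth in minimax groups, arXiv:2510.21387.

\bibitem{DPsub} J. Der\'e and M. Pengitore, Effective subgroup separability of finitely generated nilpotent groups, \emph{J. Algebra} 506 (2018), 489--508.

\bibitem{DP} J. Der\'e and M. Pengitore, Effective twisted conjugacy separability of nilpotent groups, arXiv:1705.10212.

\bibitem{DV1} J. Der\'e and L. Vandeputte, Effective conjugacy separability of virtually abelian groups, arXiv:2407.13870.

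\bibitem{DV2} J. Der\'e and L. Vandeputte, Uniform upper bounds for conjugacy separability growth in nilpotent groups, arXiv:2610.03074.

\bibitem{FT} A. Fel'shtyn and E. Troitsky, Twisted Burnside--Frobenius theory for discrete groups, \emph{J. Reine Angew. Math.} 613 (2007), 193--210.

\bibitem{Formanek} E. Formanek, Conjugate separability in polycyclic groups, \emph{J. Algebra} 42 (1976), 1--10.

\bibitem{Guivarch} Y. Guivarc'h, Sur la loi des grands nombres et le rayon spectral d'une marche al\'eatoire, \emph{Ast\'erisque} 74 (1980), 47--98.

\bibitem{LMO} J. C. Lagarias, H. L. Montgomery and A. M. Odlyzko, A bound for the least prime ideal in the Chebotarev density theorem, \emph{Invent. Math.} 54 (1979), 271--296.

\bibitem{LO} J. C. Lagarias and A. M. Odlyzko, Effective versions of the Chebotarev density theorem, in \emph{Algebraic number fields}, Academic Press, 1977, 409--464.

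\bibitem{LLM} S. Lawton, L. Louder and D. B. McReynolds, Decision problems, complexity, traces, and representations, \emph{Groups Geom. Dyn.} 11 (2017), 165--188.

\bibitem{LW} J. C. Lennox and J. S. Wilson, On products of subgroups in polycyclic groups, \emph{Arch. Math.} 33 (1979), 305--309.

\bibitem{Malcev} A. I. Mal'cev, On homomorphisms onto finite groups, \emph{Ivanov. Gos. Ped. Inst. Uchen. Zap.} 18 (1958), 49--60.

\bibitem{Osin} D. V. Osin, Exponential radicals of solvable Lie groups, \emph{J. Algebra} 248 (2002), 790--805.

\bibitem{Pengitore} M. Pengitore, Effective separability of finitely generated nilpotent groups, arXiv:1502.05445.

\bibitem{Remeslennikov} V. N. Remeslennikov, Conjugacy in polycyclic groups, \emph{Algebra i Logika} 8 (1969), 712--725.

\bibitem{Segal} D. Segal, \emph{Polycyclic groups}, Cambridge University Press, 1983.

\end{thebibliography}
\end{document}
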